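# Tight competitive ratios for online allocation under partially predictable demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Hwang, Jaillet and Manshadi, an adversary orders the customers and a random fraction $p$ of them is then reshuffled. For two fares, capacity $b$ and horizon $n$, we determine the optimal competitive ratio in closed form, up to an error that vanishes as $b\to\infty$, uniformly in $n$ and $p$. Our algorithm has error $O(b^{-1/2})$, and we prove the first matching upper bound beyond $b=o(\sqrt n)$. We also extend the guarantee $p+(1-p)\rho$, where $\rho$ is the adversarial ratio, to any number of fares and resources. With many resources this is optimal for every fare set. In particular, the optimal ratio for AdWords with small bids is $1-(1-p)/e$.

## 1. Model and results

An adversary fixes a list of $n$ *items*, each a customer or an empty slot. Each index joins a set $S$ independently with probability $p\in(0,1)$. Let $\sigma$ be a uniformly random permutation of $S$, extended by the identity. Item $\sigma(t)$ arrives in period $t$.

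The algorithm knows $n$, $p$, the capacities and the possible fares. It does not see $S$, and its decisions are irrevocable. It has competitive ratio $c$ if $\mathbb E\,\mathrm{ALG}\ge c\,\mathrm{OPT}$ for every list. We write $\bar p=1-p$.

In the *two-fare problem* there are $b\le n$ units of one resource. Each customer wants one unit and is either *high* (fare $1$) or *low* (fare $a\in(0,1)$).

### Previous results

To our knowledge, the best results in this model are those of Hwang, Jaillet and Manshadi [1]. For two fares they prove the following.

- A non-adaptive algorithm has ratio $p+\frac{\bar p}{2-a}-O\big(\frac1{ap\bar p}\sqrt{\log n/b}\big)$.
- An adaptive algorithm has ratio $c-O\big(\frac{1}{(1-c)^2ap^{3/2}}\sqrt{n^2\log n/b^3}\big)$ for every $c\le c^*$ with $c<1$. Here $c^*$ is the value of a nonlinear program (MP1), which they solve numerically. The bound is vacuous for $b\le n^{2/3}$.
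- No algorithm beats $p+\frac{\bar p}{2-a}+O(pb^2/n)$. This matches their algorithm only when $b=o(\sqrt n)$.

They report a heuristic argument that $c^*$ is optimal when $b$ is proportional to $n$. They leave open a proof of this, the extension to more fares, and other allocation problems.

For fares $r_1<\dots<r_K$, put $r_0=0$ and $d_j=1-r_{j-1}/r_j$. Define $\rho_1$ and $\rho_\infty\in(0,1)$ by
$$\rho_1=\Big(\sum_j d_j\Big)^{-1},\qquad \prod_j(1-\rho_\infty d_j)=1/e .$$
Under adversarial order and large capacities, the optimal ratio is $\rho_1$ for one resource (Ball and Queyranne [2]) and $\rho_\infty$ for many resources (Ma and Simchi-Levi [3]). For $K=1$, $\rho_\infty$ is the AdWords ratio $1-1/e$ [4].

Algorithms for the related Byzantine model [5, 6] compete only with the randomly ordered items, which here corresponds to ratio $p$. Sampling models such as [7] reveal the random part in advance, so they do not apply here.

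### New results

Put $k=(1-a)/a$ and $\kappa=b/n$. For $\kappa\le\frac12$, let
$$\delta=\frac{\bar p}{2+\frac1k+k\,\frac{p\kappa}{\bar p+p\kappa}} .$$
For $\kappa>\frac12$, let
$$\delta=\max\left\{\frac{\bar p(1-\kappa)}{(2+\frac1k)\kappa+k\max\{\frac{p\kappa(1-\kappa)}{1-p\kappa},\ \kappa-\frac{\bar p}p\}},\ \ \frac{(1-\kappa)(1-2p\kappa)}{1+\frac\kappa k+k\,\frac{p\kappa(1-\kappa)}{\bar p+p\kappa}}\right\}.$$

**Theorem 1 (two fares).** There is an absolute constant $C$ such that, for all $1\le b\le n$ and all $a,p\in(0,1)$:

(a) a deterministic algorithm has ratio at least $1-\delta-\dfrac{C}{a\sqrt b}$;

(b) no randomized algorithm has ratio above $1-\delta+\dfrac{C}{a\,b^{1/4}}$.

We also show that $1-\delta=c^*$. Part (a) therefore improves the error terms of both algorithms of [1], and part (b) proves that $c^*$ is optimal. For fixed $a,p$ and $b\to\infty$, the ratio $p+\bar p/(2-a)$ is asymptotically optimal exactly when $b=o(n)$.

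In the *general problem*, each resource $i$ has capacity $b$ and a weight $\omega_i>0$. A customer presents a finite menu of options, and at most one is chosen. Option $(i,z,r)$ uses $z\in(0,1]$ units of resource $i$ and pays $\omega_i zr$, where $r\in\{r_1,\dots,r_K\}$. Larger capacities are covered by rescaling units. The case $K=1$ is AdWords with bids at most $1/b$ of the budgets.

**Theorem 2 (many fares and resources).** Fix $p$ and the fares, and let $\varepsilon=(\ln b/b)^{1/3}$. For $b\ge2$, deterministic algorithms achieve ratio

(a) $p+\bar p\rho_\infty-O(\varepsilon)$ in the general problem;

(b) $p+\bar p\rho_1-O(\varepsilon)$ when there is one resource and each customer has one option.

The implied constants depend only on $p$ and the fares, and not on $n$ or the number of resources.

**Theorem 3 (tightness).** Fix $p$, the fares, $b$ and $\eta>0$. The following hold even with unit sizes and weights.

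(a) With sufficiently many resources and then $n$ sufficiently large, no randomized algorithm has ratio above $p+\bar p\rho_\infty+\eta$.

(b) With one resource and $n$ sufficiently large, no randomized algorithm has ratio above $p+\frac{\bar p}K+\frac1K\sum_j\frac{r_{j-1}}{r_j}+\eta$.

So, among guarantees valid for all $n$, Theorem 2(a) is asymptotically optimal for every fare set. Since $\rho_1\ge1/K$, the best such guarantee for one resource and $K$ arbitrary fares is exactly $p+\bar p/K$.

## 2. Concentration

In Sections 2–5, $C$ denotes an absolute constant that may change from line to line.

Let $Y$ have mean $\mu$. Suppose it is a sum of independent $[0,1]$ variables, or the sum of a sample drawn without replacement from numbers in $[0,1]$. The Chernoff bound applies in both cases [8, Theorems 1 and 4]. It bounds the tail beyond $y$ by $\exp(-(y\ln(y/\mu)-y+\mu))$. Since $\ln(y/\mu)\ge2(1-\sqrt{\mu/y})$, we get
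$$\Pr\big(|\sqrt Y-\sqrt\mu|>\zeta\big)\le2e^{-\zeta^2}.\tag{1}$$

**Lemma 4.** Let $z_1,\dots,z_n\in[0,1]$ have sum $M$. For $T\subseteq[n]$, let $X(T)=\sum_{t\in T\cap S}z_{\sigma(t)}$. Then
$$\Pr\Big(\big|\sqrt{X(T)}-\sqrt{pM|T|/n}\big|>4\zeta\Big)\le8e^{-\zeta^2}.$$

*Proof.* Put $\alpha^2=|T\cap S|$, $\beta^2=\sum_{j\in S}z_j$ and $\gamma^2=|S|$. Given $S$, the variable $X(T)$ is the sum of a sample without replacement. The square root of its conditional mean is $\alpha\beta/\gamma$, read as $0$ when $S=\emptyset$.

On the convex cone $0\le\alpha,\beta\le\gamma$, all partial derivatives of $\alpha\beta/\gamma$ lie in $[-1,1]$. Apply (1) to $\alpha^2$, $\beta^2$ and $\gamma^2$, whose means are $p|T|$, $pM$ and $pn$, and then conditionally to $X(T)$. ∎

For a set $J$ of items, let $O_J(t)$ count those that arrive by period $t$. Put
$$\mu_J(t)=p|J|t/n+\bar p\,|J\cap[t]|,\qquad e_J(t)=O_J(t)-\mu_J(t).$$

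**Lemma 5.** Let $|J|\le b$ and $\xi_J=\max_{t\ge1}(-e_J(t)-\sqrt b)^+/\mu_J(t)$, with $\xi_\emptyset=0$. Then
$$\mathbb E\max_t e_J(t)^2\le C|J|,\qquad \mathbb E\,\xi_J\le C/\sqrt b .$$

*Proof.* Assume $J\neq\emptyset$ and drop the subscript. Over an interval $T$, the increment of $O$ is $X(T)+|(J\cap T)\setminus S|$, where $z$ is the indicator of $J$. By Lemma 4 and (1), the increments satisfy $|\sqrt{\Delta O}-\sqrt{\Delta\mu}|\le5\zeta$ except with probability $10e^{-\zeta^2}$. Hence $\|\Delta e\|_4\le C\sqrt{1+\Delta\mu}$.

The function $\mu$ increases strictly from $0$ to $|J|$, in steps of at most $1$. Let $t_i$ be the first time at which $\mu\ge\min(i,|J|)$. For $t_i\le t\le t_{i+1}$, monotonicity gives $e(t_i)-2\le e(t)\le e(t_{i+1})+2$.

For $i\le2^h$, the index interval $[0,i]$ is a union of dyadic intervals, at most one of each length. There are $2^{h-j}$ dyadic intervals of length $2^j$. Therefore
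$$\Big\|\max_{t:\,\mu(t)\le2^h}|e(t)|\Big\|_4\le2+C\sum_{j=0}^h2^{(h-j)/4}\,2^{j/2}\le C\,2^{h/2}.$$
This proves the first claim.

Only times with $\mu(t)>1$ contribute to $\xi$. Split them into ranges $2^{h-1}<\mu\le2^h$ and use $(y-\sqrt b)^+\le y^4/b^{3/2}$. This gives
$$\mathbb E\xi\le\sum_{2^h<2b}\frac{C\,4^h}{2^{h-1}b^{3/2}}\le \frac C{\sqrt b}.\qquad∎$$

## 3. The inequality behind $\delta$

If $b=n$, then $\delta=0$ and accepting everyone is optimal. In Sections 3–5 we assume $b<n$, so that $\delta>0$.

For real $t,x\in[0,n]$, put
$$G_t(x)=\frac{pt}n x+\bar p\min(x,t),\qquad g_t(x)=\frac{pt}nx+\bar p\,(x+t-n)^+ .$$
Then $g_t(|J|)\le\mu_J(t)\le G_t(|J|)$. For $t>0$, both functions are increasing bijections from $[0,n]$ to $[0,t]$. The function $G_t$ is concave and $g_t$ is convex. Define
$$x_t(U)=G_t^{-1}(g_t(U))\le U,$$
$$\Gamma(t,N,U)=G_t(N)-g_t(U)-(b-U),\qquad D(t,N,U)=k\,x_t(U)+N+U+b/k .$$

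**Lemma 6.** For all $t\in(0,n]$ and $N,U\in[0,b]$, we have $\Gamma\le\delta D$. If $b\le n/2$, equality holds at $(t,N,U)=(b,b,b)$. Otherwise it holds at $(n-b,b,b)$ or at $(b,b,n-b)$.

*Proof.* Rescale so that $n=1$. Put $\beta=1-b$ and $s=\bar p+pt$. Then $G_t^{-1}(y)=\max\{y/s,\ (y-\bar pt)/(pt)\}$. Direct substitution gives:

| Point | Range | $\Gamma$ | $x_t(U)$ |
|---|---|---|---|
| $P_0=(b,b,b)$ | $b\le\frac12$ | $\bar pb$ | $pb^2/(\bar p+pb)$ |
| $P_1=(\beta,b,b)$ | $b>\frac12$ | $\bar p\beta$ | $\max\{pb\beta/(1-pb),\ b-\bar p/p\}$ |
| $P_2=(b,b,\beta)$ | $b>\frac12$ | $\beta(1-2pb)$ | $pb\beta/(\bar p+pb)$ |

So $\delta$ is the largest value of $\Gamma/D$ over the applicable points. At $P_1$, the first term attains the maximum exactly when $2pb\le1$.

The slopes of $G_t$ are at least $pt$, and those of $g_t$ are at most $s=1-p(1-t)$. Comparing with $N=U=b$ gives
$$\Gamma\le\bar p\min(t,1-t,b,\beta)-pt(b-N)-p(1-t)(b-U).\tag{2}$$

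*Case 1: $2pb\le1$.* Put $\tilde x=g_t(U)/s$. Then $\tilde x\le x_t(U)$, with equality at the applicable points of the table. It suffices to show that
$$F:=\Gamma-\delta\,(k\tilde x+N+U+b/k)\le0.$$
This holds if $N=0$, $U=0$ or $t\in\{0,1\}$, because then $\Gamma\le0$.

For fixed $t$, $F$ is the sum of a piecewise affine function of $N$, with a kink at $t$, and one of $U$, with a kink at $1-t$. So it suffices to treat
$$N\in\{\min(t,b),\,b\},\qquad U\in\{\min(1-t,b),\,b\}.$$

Fix one of these four choices, and let $t$ range over one of the intervals into which $b$ and $\beta$ cut $[0,1]$. There $N$ and $U$ are affine in $t$, and $G_t(N)$ is affine or equals $pt^2+\bar pt$. The term $g_t(U)$ is one of the concave functions
$$pt(1-t),\qquad ptb,\qquad sb-\bar p(1-t).$$
After division by $s$, each has the form (affine) $-$ (positive constant)$/s$, so it remains concave. Thus $F$ is convex in $t$ on the interval, and only $t\in\{b,\beta\}$ needs checking.

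If $b\le\frac12$, the remaining points are $P_0$ and $(\beta,b,b)$. If $b>\frac12$, they are $P_1$ and $(b,b,b)$, together with $P_2$ and $(\beta,\beta,b)$. In each of these three pairs, the second point has the same $\Gamma$ and the same $N+U$ as the first, and its $\tilde x$ is at least as large. Hence $F\le0$.

*Case 2: $2pb>1$.* Here $\delta$ is attained at $P_1$, where $x_t(U)=x^*:=b-\bar p/p>0$. Take any point with $\Gamma>0$, and write $x=x_t(U)$. It suffices to prove
$$\Gamma\le\bar p\beta\,\min\Big\{1,\ \frac{N+U}{2b},\ \frac x{x^*}\Big\},\tag{3}$$
because then $D\ge\frac{\Gamma}{\bar p\beta}D(P_1)=\Gamma/\delta$.

By (2) and $p/\bar p\ge1/(2b)$,
$$\Gamma\le\min(t,1-t,\beta)\,\big(\bar p-p(2b-N-U)\big)\le\bar p\beta\,\frac{N+U}{2b}\le\bar p\beta .$$
This proves the first two bounds in (3), and the third when $x\ge x^*$.

Put $v=p(1-t)>0$. The equation $g_t(U)=G_t(x)$ gives $ptU\le ptx+\bar pt$ and $sU-\bar p(1-t)\le sx$. Hence $U\le x+\frac{\bar p}p\min(1,\frac v{1-v})$. Substituting in (2),
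$$\Gamma\le L(x):=\frac{\bar pv}p\varphi(v)-v(b-x),\qquad \varphi(v)=\min\Big(1,\frac{p\beta}v\Big)+\min\Big(1,\frac v{1-v}\Big).$$
We have $L(x^*)=\frac{\bar pv}p(\varphi(v)-1)\le\bar p\beta$.

The function $\varphi$ increases up to $p\beta$, is convex on $[p\beta,\frac12]$, and then decreases. Therefore
$$\varphi\le\max\Big\{\frac1{1-p\beta},\ 1+2p\beta\Big\}=1+2p\beta<2p .$$
So $\bar p\varphi\le\frac12<pb$, which gives $L(0)\le0$. Since $L$ is affine for fixed $v$, we get $L(x)\le\bar p\beta x/x^*$ on $[0,x^*]$. This proves (3). ∎

**Remark ($c^*=1-\delta$).** This remark uses the notation of (MP1) in [1] and is not needed later. Given a feasible point, put $t=l\,n$, $N=\min(n_1+n_2,b)$ and $U=\min(\tilde u_1,b)$. The first constraint of (MP1) reads
$$1-c\le\frac{N-n_1-n_2+\tilde o_2+U-b}{kn_1+N+U+b/k}.$$
The other constraints and definitions give
$$g_t(U)\le\tilde o_1\le G_t(n_1),\qquad \tilde o_1+\tilde o_2\le G_t(N)+n_1+n_2-N.$$
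So the numerator is at most $\Gamma$ and the denominator is at least $D$. Hence $c\ge1-\delta$.

Conversely, at an equality point of Lemma 6, take $n_1=x_t(U)$, $n_2=b-n_1$, $\eta_1=\min(n_1,t)$ and $\eta_2=t-\eta_1$. This point is feasible with $c=1-\delta$.

## 4. The two-fare algorithm: proof of Theorem 1(a)

We use the threshold of [1], with its estimate of the high demand replaced by an upper confidence bound. Let $c=1-\delta$, and let $H_t$ count the high arrivals up to period $t$. Put
$$U_t=\max\{u\in[0,b]:g_t(u)\le H_t+\sqrt b\},\qquad \theta_t=\frac{\delta b}{1-a}+c(b-U_t)+2\sqrt b .$$

> While inventory remains, accept every high customer. Accept a low customer in period $t$ if fewer than $\theta_t$ low customers have been accepted so far.

Suppose there are $n_1$ high and $n_2$ low customers. Put $u=\min(n_1,b)$ and $N=\min(n_1+n_2,b)$. Then
$$\mathrm{OPT}=(1-a)u+aN=a(ku+N).$$
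Fix a set $I$ of $u$ high customers and a set $J$ of $N$ customers. Put $\xi=\xi_I\in[0,1]$ and $Z=\max_t|e_I(t)|+\max_t|e_J(t)|$. By Lemma 5, $\mathbb EZ^2\le CN$ and $\mathbb E\xi\le C/\sqrt b$.

**Case 1: the inventory is exhausted.** Then $N=b$. By convexity of $g_t$, for every $t$,
$$g_t((1-\xi)u)\le(1-\xi)\mu_I(t)\le O_I(t)+\sqrt b\le H_t+\sqrt b .$$
So $U_t\ge(1-\xi)u$. The final number $q$ of accepted low customers therefore satisfies
$$q\le\frac{\delta b}{1-a}+c(b-u)+\xi b+3\sqrt b.$$
Hence $\mathrm{ALG}=b-(1-a)q\ge c\,\mathrm{OPT}-\xi b-3\sqrt b$.

**Case 2: the inventory is not exhausted.** Then $I$ consists of all high customers, and all of them are accepted. If nobody is rejected, then $\mathrm{ALG}=\mathrm{OPT}$. Otherwise let $t$ be the time of the last rejection. Put $U=U_t$, $x=x_t(U)$ and $\Gamma=\Gamma(t,N,U)$.

At least $H_t+\theta_t$ units are sold by time $t$, and at least $N-O_J(t)$ are sold afterwards. We also have $O_J(t)\le G_t(N)+Z$ and $H_t\ge g_t(U)-\sqrt b$. Therefore
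$$\frac{\mathrm{OPT}-\mathrm{ALG}}a\le O_J(t)-H_t-\theta_t\le\Gamma-\delta(U+b/k)+Z-\sqrt b .$$
Using $Z-\sqrt b\le Z^2/\sqrt b$, we obtain
$$c\,\mathrm{OPT}-\mathrm{ALG}\le a\Lambda+Z^2/\sqrt b,\qquad \Lambda:=\Gamma-\delta(ku+N+U+b/k).$$

Suppose $\Lambda>0$. Lemma 6 gives $\Lambda\le\delta k(x-u)$, so $u<x$. Also $\delta(N+U)<\Gamma\le N+U-b$, so $N+U>b$ and $\Gamma>\delta b$. Consequently $G_t(N)-G_t(x)\ge\Gamma>\delta b$, and $x<N$.

On the other hand, $G_t(x)=g_t(U)\le H_t+\sqrt b\le G_t(u)+Z+\sqrt b$. Concavity of $G_t$ now gives
$$\frac{Z+\sqrt b}{x-u}\ge\frac{G_t(x)-G_t(u)}{x-u}\ge\frac{G_t(N)-G_t(x)}{N-x}\ge\frac{\delta b}N .$$
Hence $a\Lambda\le\delta(x-u)\le(Z+\sqrt b)N/b$. The bound $a\Lambda\le(Z+\sqrt b)N/b$ is trivial when $\Lambda\le0$.

In both cases,
$$c\,\mathrm{OPT}-\mathrm{ALG}\le N\xi+\frac{3N}{\sqrt b}+\frac{ZN}b+\frac{Z^2}{\sqrt b}.$$
The expectation of the right side is at most $CN/\sqrt b\le C\,\mathrm{OPT}/(a\sqrt b)$. ∎

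## 5. The two-fare upper bound: proof of Theorem 1(b)

Following the idea of [1], we use two instances that look alike up to a time $t$. (A fluid-model version of this idea appears, commented out, in the arXiv source of [1].) Matching the expected observations is not enough, since an algorithm could use the fluctuations. We hide the fluctuations by adding items of random type.

**The instances.** Let $(t,b,U)$ be an equality point from Lemma 6, and put $x=x_t(U)$. Then $t$ and $U$ are integers, $1\le t\le b$, $U\le n-t$, and either $t=b$ or $U=b$. Also $0<\Gamma=\delta D\le\bar pt$.

Put $h=pt/n$, $s=\bar p+h$ and
$$y=G_t(b)-hU=\Gamma+b-U.$$
We have $y\le st$: if $t=b$ then $G_t(b)=st$, and if $U=b$ then $y=\bar pt$.

Call the first $t$ list positions *early* and the others *late*. Start from the following nominal counts.

| | Early high | Early low | Late high | Late low |
|---|---|---|---|---|
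| A | $\min(x,t)$ | $(t-x)^+$ | $(x-t)^+$ | $b-\max(x,t)$ |
| B | $0$ | $y/s$ | $U$ | $0$ |

An early item contributes $s$ to $\mu(t)$, and a late item contributes $h$. In both rows, the resulting (high, low) vector is $(hU,y)$.

Let $\epsilon=b^{-1/4}$. Turn each row into a random list as follows.

1. Multiply each count by $1-\epsilon$ and round down.
2. Add $w=\lfloor\epsilon t\rfloor$ early *wild* items. Leave all other positions empty.
3. Draw one probability vector uniformly from the simplex on {high, low, empty}. Draw the types of the wild items independently from it.
4. Shuffle the early positions uniformly.

**Indistinguishability.** Let $d$ be the total variation distance between the laws of the first $t$ arrivals under A and under B.

The law of $\sigma$ is invariant under conjugation, and the law of each list is invariant under permutations of $[t]$. So the first $t$ arrivals are exchangeable. Hence $d$ equals the distance between the laws of their (high, low) count vectors.

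Use the same $\sigma$ and the same wild positions in A and B. Let $M$ count the wild items that arrive by time $t$. Let $Y^A$ and $Y^B$ be the count vectors of the other items that arrive by then. By Lemma 5, each of
$$|M-sw|,\qquad\|Y^A-(1-\epsilon)(hU,y)\|_1,\qquad\|Y^B-(1-\epsilon)(hU,y)\|_1$$
has expectation at most $C\sqrt b$.

Condition on $\sigma$ and the shuffles. By the Dirichlet integral, the count vector of the $M$ wild items is exactly uniform on $\{(i,j)\in\mathbb Z_{\ge0}^2:i+j\le M\}$. Shifting this law by a unit vector moves it by $2/(M+2)$ in total variation. Thus
$$d\le\mathbb E\min\Big\{1,\ \frac{2\|Y^A-Y^B\|_1}{M+2}\Big\}.$$
Since $sw+1\le M+2+|M-sw|$, it follows that $(sw+1)d\le C\sqrt b$. Since $\Gamma\le st\le(sw+1)/\epsilon$, we conclude that
$$\Gamma d\le C\sqrt b/\epsilon=C\epsilon b.\tag{4}$$

**The loss.** Fix an algorithm with ratio $1-\delta'$, where $0\le\delta'\le1$. Let $q$ be the number of low customers it accepts by time $t$. Put $f=\min\{\Gamma,(q-b+U)^+\}$ and $R=\mathrm{OPT}-\mathrm{ALG}$.

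Under A there are at most $b$ customers, so every rejection is a loss. Hence $R\ge a(Y^A_{\rm low}-q)^+$. Since $(y-q)^+\ge\Gamma-f$,
$$\mathbb E_AR/a\ge\Gamma-\mathbb E_Af-C\epsilon b .$$
Under B there are at least $(1-\epsilon)U-1$ high customers, and at most $b-q$ of them are served. Hence
$$\mathbb E_BR/(1-a)\ge\mathbb E_Bf-C\epsilon b .$$
We have $|\mathbb E_Af-\mathbb E_Bf|\le\Gamma d$. Adding the two bounds and using (4),
$$\frac{\mathbb E_AR}a+\frac{\mathbb E_BR}{1-a}\ge\delta D-C\epsilon b .$$

Under A we have $\mathrm{OPT}/a\le k(x+\epsilon b)+b$. Under B we have $\mathrm{OPT}/(1-a)\le U+\epsilon b+b/k$. So the left side above is at most $\delta'D+\epsilon b/a$. Since $D\ge b$, we get $\delta'\ge\delta-C\epsilon/a$. ∎

## 6. Many fares and resources: proof of Theorem 2

Sales of each resource are poured into a small bucket that leaks at a constant rate. The overflow goes into a reserve. The reserve is priced by an adversarial price curve, and the price falls to zero as the bucket drains.

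The split of the capacity into a paced part and a reserve comes from [1]. The bucket price resembles dual-descent pacing [9]. The price curves are adapted from [2, 3], and the accounting is the standard primal–dual one [10].

In this section, implied constants depend only on $p$ and the fares. We may assume $n\ge b$, since otherwise the capacities never bind. Put
$$\ell=(p+\varepsilon)b/n,\qquad B=\varepsilon b,\qquad b'=\bar pb-2\varepsilon b-2,\qquad\bar r=2r_K .$$
We may also assume that $b$ is large enough for $b'\ge\bar pb/2$, $\ell\le1$ and $1/B\le\varepsilon$.

### The algorithm

Let $\psi:[0,\infty)\to[0,\bar r]$ be nondecreasing and equal to $\bar r$ on $[1,\infty)$. It is specified below. Each resource keeps a bucket level $Q_t$ and a reserve usage $W_t$, both initially $0$. Its price in period $t$ is
$$P_t=\min\{\psi(W_{t-1}/b'),\ \bar rQ_{t-1}/B\}.$$
The algorithm picks an option $(i,z,r)$ that maximizes the *surplus* $\omega_iz(r-P_{i,t})$, provided the maximum is nonnegative.

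If $y_t\in[0,1]$ units of a resource are sold in period $t$, its state is updated by
$$\tilde Q=(Q_{t-1}+y_t-\ell)^+,\qquad Q_t=\min(\tilde Q,B+1),\qquad W_t=W_{t-1}+\tilde Q-Q_t.\tag{5}$$

This is feasible. If $W$ increases in period $t$, then a sale occurs and $Q_{t-1}>B$. So $\psi(W_{t-1}/b')=P_t\le r_K$, which forces $W_{t-1}<b'$. Hence $W_n\le b'+1$, and $\sum_ty_t\le\ell n+Q_n+W_n\le b$.

### A deterministic lemma

Call a sequence $X_1,\dots,X_n\ge0$ *regular* if
$$\sum_{t\in T}X_t\le\ell|T|+100\,\varepsilon B\quad\text{for every interval }T.$$

**Lemma 7.** Let $y_t\in[0,1]$ be arbitrary, and define $Q_t,W_t$ by (5). Put $Y=\sum y_t$ and $w=W_n/b'$. Let $\chi:[0,\infty)\to[0,\bar r]$ be nondecreasing, with $\chi(v)-\chi(0)=O(v)$. Put
$$\pi_t=\min\{\chi(W_{t-1}/b'),\ \bar rQ_{t-1}/B\}.$$
Then every regular sequence satisfies
$$\sum_t\pi_ty_t\ge\sum_t\pi_tX_t+b'\int_0^w\chi-O(\varepsilon Y).$$

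*Proof.* Write $\chi_t=\chi(W_t/b')$, and let $\Delta$ denote the increment in period $t$. Put $\gamma=\chi_n-\chi_0$. Since $W_n\le Y$, we have $\gamma=O(Y/b)$. Also $|\Delta Q_t|\le1$ and $\sum|\Delta Q_t|\le2Y$. By (5),
$$y_t-X_t=\Delta W_t+\Delta Q_t-u_t-(X_t-\ell),\qquad u_t=(\ell-Q_{t-1}-y_t)^+ .$$
We multiply by $\pi_t$, sum over $t$, and bound the four terms.

(i) We have $\Delta W_t\in[0,1]$, and $\pi_t=\chi_{t-1}$ whenever $\Delta W_t>0$. Hence $\sum\pi_t\Delta W_t\ge b'\int_0^w\chi-\gamma$.

(ii) Put $\Phi_t(Q)=\int_0^Q\min(\chi_t,\bar rq/B)\,dq$. The integrand is $(\bar r/B)$-Lipschitz in $q$, so
$$\pi_t\Delta Q_t\ge\Phi_{t-1}(Q_t)-\Phi_{t-1}(Q_{t-1})-\bar r|\Delta Q_t|/B .$$
Moreover, $\Phi_{t-1}(Q_t)\ge\Phi_t(Q_t)-(B+1)(\chi_t-\chi_{t-1})$. Telescoping gives $\sum\pi_t\Delta Q_t\ge-(B+1)\gamma-2\bar rY/B$.

(iii) If $u_t>0$, then $Q_t=0$, so $\pi_tu_t\le\bar r|\Delta Q_t|/B$. Hence $\sum\pi_tu_t\le2\bar rY/B$.

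(iv) For $\lambda>0$, let $m(\lambda)$ be the number of maximal intervals in $\{t:\pi_t>\lambda\}$. Since $\pi_1=0$,
$$\int_0^\infty m(\lambda)\,d\lambda=\sum_t(\pi_{t+1}-\pi_t)^+\le\gamma+2\bar rY/B.$$
By regularity,
$$\sum_t\pi_t(X_t-\ell)=\int_0^\infty\sum_{t:\,\pi_t>\lambda}(X_t-\ell)\,d\lambda\le100\,\varepsilon B\,(\gamma+2\bar rY/B).$$

All the error terms are $O(\varepsilon Y)$. ∎

### Accounting for one resource

Fix an optimal offline solution and a resource. Suppose the solution gives $z_j$ units of this resource to item $j$, at fare $f_j$. Then $\sum z_j\le b$. Put $X_t=z_{\sigma(t)}\mathbf 1_{t\in S}$.

Call the resource *good* if $(X_t)$ is regular and $\sum_{j\notin S}z_j\le(\bar p+\varepsilon)b$. We claim that it is good with probability $1-O(\varepsilon)$.

By Chebyshev's inequality, the second condition fails with probability at most $1/(\varepsilon^2b)=O(\varepsilon)$.

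For the first condition, cut $[n]$ into at most $2b$ blocks of length at most $n/b$. Apply Lemma 4 with $\zeta^2=3\ln b$ to every union of consecutive blocks. The total failure probability is $O(1/b)$. Any interval $T$ lies in such a union of length at most $|T|+2n/b$. So, outside the failure event,
$$X(T)\le(1+\varepsilon)(pb|T|/n+2)+48(1+1/\varepsilon)\ln b\le\ell|T|+100\ln b/\varepsilon .$$
Since $\ln b/\varepsilon=\varepsilon B$, the claim follows.

For $\chi$ and $\pi$ as in Lemma 7, define
$$V=\sum_t\pi_ty_t+\sum_jz_j\,(f_j-\pi_{\sigma^{-1}(j)})^+\ \ge0 .$$
Since Lemma 7 is deterministic, $\chi$ may depend on the entire run. Suppose that in every run,
$$\int_0^w\chi+(r-\chi(w))^+\ge\rho r\quad\text{for all fares }r.\tag{6}$$

If the resource is good, then Lemma 7 and $\pi_t\le\chi(w)$ give
$$V\ge\sum_{j\in S}z_jf_j+b'\int_0^w\chi+\sum_{j\notin S}z_j(f_j-\chi(w))^+-O(\varepsilon Y).$$
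In that case we also have $b'\ge\sum_{j\notin S}z_j-5\varepsilon b$, and $\int_0^w\chi=O(Y/b)$. So (6) yields
$$V\ge\sum_{j\in S}z_jf_j+\rho\sum_{j\notin S}z_jf_j-O(\varepsilon Y).$$
If the resource is not good, we use $V\ge0$. Taking expectations,
$$\mathbb EV\ge\big(p+\bar p\rho-O(\varepsilon)\big)\sum_jz_jf_j-O(\varepsilon)\,\mathbb EY.\tag{7}$$

### Proof of (a)

Let $\rho=\rho_\infty$ and $w_j=-\sum_{i\le j}\ln(1-\rho d_i)$, so that $w_0=0$ and $w_K=1$. Set
$$\psi(w)=r_je^{w-w_j}\qquad\text{for }w_{j-1}\le w<w_j .$$
On this interval, $\psi$ rises from $(1-\rho)r_j+\rho r_{j-1}$ towards $r_j$. So $\psi$ is nondecreasing, and $\psi(v)-\psi(0)=O(v)$. By induction on $j$, on the same interval,
$$\int_0^w\psi=\psi(w)-(1-\rho)r_j\ge\rho r_{j-1}.$$

Take $\chi=\psi$. The inequality above gives (6) for $r\le r_{j-1}$, and the equality gives it for $r\ge r_j$. For $w\ge1$, the integral alone is at least $\rho r_K$. So (6) always holds.

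The revenue equals $\sum_i\omega_i\sum_tP_{i,t}y_{i,t}$ plus the total surplus. Each customer's surplus is nonnegative and is at least that of her offline option. Hence $\mathrm{ALG}\ge\sum_i\omega_iV_i$. Also $\sum_i\omega_iY_i\le\mathrm{ALG}/r_1$. Summing (7) with weights $\omega_i$ gives
$$(1+O(\varepsilon))\,\mathbb E\,\mathrm{ALG}\ge\big(p+\bar p\rho-O(\varepsilon)\big)\mathrm{OPT}.\qquad∎$$

### Proof of (b)

Let $\rho=\rho_1$ and $w_j=\rho\sum_{i\le j}d_i$, and normalize the weight to $1$. Set $\psi=r_j$ on $[w_{j-1},w_j)$. Then $\int_0^{w_j}\psi=\rho r_j$.

Let $\tau$ be the highest fare rejected during the run, with $\tau=0$ if there is no rejection. Take $\chi=\min(\psi,\tau)$, so that $\pi_t=\min(P_t,\tau)$. Every accepted customer has fare at least $\pi_t$, and every rejected customer has fare at most $\pi_t$. Hence $\mathrm{ALG}\ge V$.

If $\tau=r_j$ with $j\ge1$, the rejection shows that $\psi(w)>r_j$, so $w\ge w_j$. Thus $\int_0^w\chi\ge\rho\tau$ in every run. Since $\rho\tau+(r-\tau)^+\ge\rho r$, condition (6) holds. Now (7) and $Y\le\mathrm{ALG}/r_1$ finish the proof. ∎

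## 7. Tightness: proof of Theorem 3

In both parts, all customers occupy the first $m b$ list positions, for a fixed $m$. Let $\mathcal G$ be the event that no $t\in S\cap[mb]$ has $\sigma(t)\le mb$. For all $t$ and $j$,
$$\Pr(t\in S,\ \sigma(t)=j)\le\mathbb E\big[\mathbf 1_{t\in S}/|S|\big]\le1/n.$$
So $\Pr(\mathcal G)\ge1-(mb)^2/n\to1$ as $n\to\infty$. On $\mathcal G$, the only customers seen in the first $mb$ periods are those outside $S$, and they arrive in their listed order.

**(a)** We use the nested instance of [3]. Let $\rho=\rho_\infty$ and $c_0=(1-\rho)r_1$. Put
$$x_j=\frac{c_0}{(1-\rho)r_j+\rho r_{j-1}},\qquad x_{K+1}=0 .$$
Then $x_1=1$, $x_{j+1}\le c_0/r_j\le x_j$, and $c_0/(r_jx_j)=1-\rho d_j$. Let $f=r_j$ on $(x_{j+1},x_j]$. Then
$$c_0+\int_0^1\Big(f(x)-\frac{c_0}x\Big)^+dx=c_0+\sum_j\big[\rho d_jr_jx_j+c_0\ln(1-\rho d_j)\big]=\rho\int_0^1f.\tag{8}$$

Give $m$ resources uniformly random hidden ranks $1,\dots,m$. The list consists of phases $h=m,m-1,\dots,1$. Phase $h$ has $b$ customers. Each accepts one unit of any resource of rank at most $h$, at fare $f_h=f(h/m)$. Menus are presented as unordered sets. Then $\mathrm{OPT}=b\sum_hf_h$.

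Let $h_0=\lfloor mc_0/r_K\rfloor$. Give rank $h$ the price $\lambda_h=r_K\mathbf 1_{h\le h_0}$. These prices are nonincreasing in $h$, and $\lambda_h\le f_h$. The revenue is at most $b\sum_h\lambda_h$ plus the sum, over served customers, of fare minus price.

Condition on $(S,\sigma)\in\mathcal G$, and consider a customer of phase $h$.

- If she is in $S$, she contributes at most $f_h-\lambda_h$.
- If she is not in $S$, then given the history at her arrival, the order of the $h$ resources on her menu is uniform. She contributes at most $(f_h-\bar\lambda_h)^+$ in expectation, where $\bar\lambda_h=r_K\min(1,h_0/h)$.

Both bounds are nonnegative. Averaging over $(S,\sigma)$ therefore gives
$$\mathbb E\,\mathrm{ALG}\le p\,\mathrm{OPT}+\bar p\,b\Big[r_Kh_0+\sum_h(f_h-\bar\lambda_h)^+\Big]+\Pr(\mathcal G^c)\,\mathrm{OPT}.$$
As $m\to\infty$, the bracket divided by $m$ tends to the left side of (8), and $\mathrm{OPT}/(bm)\to\int_0^1f$. Choose $m$ large, and then $n$ large. ∎

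**(b)** Take $m=K$. The list $I_j$ begins with $b$ customers of fare $r_1$, then $b$ of fare $r_2$, and so on up to fare $r_j$. Its optimum is $br_j$.

Let $by_j$ be the expectation of $\mathbf 1_{\mathcal G}$ times the number of sales in periods $(j-1)b+1,\dots,jb$. This quantity is the same on $I_j,\dots,I_K$.

Suppose the algorithm has ratio $c$. On $I_j$, sales at fares below $r_j$ earn at most $br_{j-1}$ in total. In expectation, $pb$ customers of fare $r_j$ belong to $S$. So, as $n\to\infty$,
$$c\le y_j+p+\frac{r_{j-1}}{r_j}+o(1)\qquad(j<K).$$
On $I_K$, the capacity constraint gives
$$c\le1-\sum_{j<K}y_j+\frac{r_{K-1}}{r_K}.$$
Adding these $K$ inequalities proves the claim. ∎

## 8. Open questions

The error terms $b^{-1/2}$ and $b^{-1/4}$ in Theorem 1 do not match. For one resource and $K\ge3$, we prove optimality only in the worst case over fare sets, and the exact ratio for a given fare set remains open. Beyond two fares, we also do not determine how the optimal ratio improves when the horizon is comparable to the total capacity.

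## References

1. D. Hwang, P. Jaillet, V. Manshadi. Online resource allocation under partially predictable demand. *Operations Research* 69 (2021), 895–915. arXiv:1810.00447.
2. M. Ball, M. Queyranne. Toward robust revenue management: competitive analysis of online booking. *Operations Research* 57 (2009), 950–963.
3. W. Ma, D. Simchi-Levi. Algorithms for online matching, assortment, and pricing with tight weight-dependent competitive ratios. *Operations Research* 68 (2020). arXiv:1905.04770.
4. A. Mehta, A. Saberi, U. Vazirani, V. Vazirani. AdWords and generalized online matching. *Journal of the ACM* 54 (2007).
5. C. J. Argue, A. Gupta, M. Molinaro, S. Singla. Robust secretary and prophet algorithms for packing integer programs. SODA 2022. arXiv:2112.12920.
6. R. Ghuge, S. Singla, Y. Wang. Single-sample and robust online resource allocation. STOC 2025. arXiv:2505.02963.
7. M. Faw, S. Singla, Y. Wang. Online allocation using few samples. arXiv:2609.17343 (2026).
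8. W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58 (1963), 13–30.
9. S. Balseiro, H. Lu, V. Mirrokni. The best of many worlds: dual mirror descent for online allocation problems. *Operations Research* 71 (2023).
10. N. Buchbinder, K. Jain, J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. ESA 2007.
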